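\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[The white-noise limit for beam waves]{A Necessary and Sufficient Condition for the White-Noise Limit of Beam Waves in Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the parabolic wave equation in a random medium whose spectrum is bounded by a turbulent power law. We prove that the solutions converge to those of the Gaussian white-noise model, for every strength of the fluctuations, if and only if the medium obeys the central limit theorem. No mixing condition and no moment beyond the second is assumed. The convergence is in the norm topology of $L^2$. The inner scale may vanish, and the outer scale may diverge, at arbitrary rates during the limit.
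\end{abstract}

\maketitle

\section{Introduction}

A laser beam that crosses the atmosphere meets fluctuations of the refractive index on all scales between an inner scale of millimeters and an outer scale of hundreds of meters. The spreading and scintillation of the beam are usually computed from a model in which the fluctuations are Gaussian and white in the direction of propagation. The only input of this model is the power spectrum, which is also what the Kolmogorov theory predicts. Much less is known about the higher statistics of the medium, so it is natural to ask how much of them is needed to justify the model.

Fannjiang and Solna \cite{FS} derived the model for fixed inner and outer scales. They assumed a bound on the spectrum and three further conditions: an integrable maximal correlation coefficient, quasi-Gaussian bounds on fourth and sixth moments, and a uniform growth bound on a corrector. We remove all three conditions and the inner scale. What remains is the central limit theorem for the medium, and we show that it is necessary.

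\subsection{The rescaled parabolic equation}
Let $z\ge0$ be the range, $x\in\R^2$ the transverse variable and $\Delta$ the transverse Laplacian. In dimensionless form the wave amplitude solves
\begin{equation}\label{para}
i\partial_z\Psi^\ep+\Delta\Psi^\ep+\sigma V^\ep\Psi^\ep=0,\qquad \Psi^\ep_0=F\in L^2(\R^2).
\end{equation}
Here $\ep^2$ is the ratio of the Fresnel length to the propagation distance, and $\sigma>0$ is the strength of the fluctuations. The wavenumber has been absorbed into $\sigma$ and the unit of $x$. The potential $V^\ep$ is described next.

\subsection{Model spectra}
For each $\ep$ let $\cV_\ep$ be a real, centered, measurable random field with
\[
\E[\cV_\ep(z,x)\cV_\ep(z',x')]=\iint e^{i\xi(z-z')+ip\cdot(x-x')}\Phi_\ep(\xi,p)\,d\xi\,dp,\qquad \Phi_\ep\in L^1(\R^3).
\]
The standard example is the modified von K\'arm\'an spectrum
\begin{equation}\label{vk}
\Phi_\ep(\xi,p)=C_0(\eta_\ep^2+\xi^2+|p|^2)^{-H-3/2}\exp\big(-(\xi^2+|p|^2)/\rho_\ep^2\big),
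\end{equation}
with outer scale $1/\eta_\ep$, inner scale $1/\rho_\ep$ and Kolmogorov exponent $H=1/3$. Our only standing assumption is
\begin{equation}\label{power}
\Phi_\ep(\xi,p)\le\Phi_+(p):=C_0(\eta^2+|p|^2)^{-H-3/2},
\end{equation}
with $C_0,\eta,H$ independent of $\ep$. This follows from the spectral bound of \cite{FS}, but it contains no inner scale. We treat two regimes together.
\begin{itemize}
\item[(A)] \emph{Bounded outer scale:} $\eta>0$ and $0<H<1$. We put
\[
V^\ep(z,x)=\ep^{-1}\cV_\ep(z/\ep^2,x),\qquad e_p(x)=e^{ip\cdot x}.
\]
\item[(B)] \emph{Unrestricted outer scale:} $\eta=0$ and $0<H<1/2$. We put
\[
V^\ep(z,x)=\ep^{-1}\big[\cV_\ep(z/\ep^2,x)-\cV_\ep(z/\ep^2,0)\big],\qquad e_p(x)=e^{ip\cdot x}-1.
\]
\end{itemize}
The subtraction in (B) multiplies the wave by a phase that depends on $z$ only. The restriction $H<1/2$ in (B) cannot be relaxed. As noted in \cite{FS}, the limiting covariance \eqref{gamma} below diverges for the pure power law when $H\ge1/2$.

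\subsection{White noise scaling}
The integrated medium
\[
W^\ep_z(x)=\int_0^zV^\ep(s,x)\,ds
\]
has the normalization of the central limit theorem, and is expected to approach a Brownian field $W$. We ask whether this alone forces the convergence of the wave. For media that are smooth in $x$ one can remove the potential by the phase $e^{i\sigma W^\ep}$, in the manner of Doss and Sussmann \cite{Do,Su}; see \cite{BRZ} for Schr\"odinger equations. Without an inner scale the Kolmogorov field $W$ is not differentiable in $x$, and this transformation is not available.

We therefore remove by a phase only the part of the medium that oscillates extremely fast in $z$. The rest is controlled by a deterministic estimate in the spaces of Bourgain \cite{Bo}. The estimate involves a single Hilbert norm of the potential, which is why second moments suffice. We then identify the limit by a weak--strong comparison with a smooth solution of a truncated white-noise model.

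\section{Formulation and main results}

\subsection{Weak formulation}
We write $\la f,g\ra=\int f\bar g\,dx$ and $L=i\partial_z+\Delta$. In mixed spaces such as $L^1H^2$ the first factor refers to $z$ and the second to $x$.

A \emph{weak solution} of \eqref{para} is a random, weakly continuous function $z\mapsto\Psi^\ep_z\in L^2$ that solves \eqref{para} in distributions and satisfies $\|\Psi^\ep_z\|_2\le\|F\|_2$. One obtains such a solution by truncating $V^\ep$ at the levels $\pm n$ and taking a weak limit in $L^2(\Omega\times[0,T]\times\R^2)$ for every $T$. We do not need its uniqueness. Since $V^\ep\in L^2_\loc$, mollification gives, path by path,
\begin{equation}\label{weak}
\la\Psi^\ep_z,\theta_z\ra-\la F,\theta_0\ra=i\int_0^z\la\Psi^\ep,(L+\sigma V^\ep)\theta\ra\,ds
\end{equation}
for every bounded $\theta\in W^{1,1}L^2\cap L^1H^2$ with bounded support in $x$.

Fix an even function $\Phi_*$ with $0\le\Phi_*\le\Phi_+$. Let $W$ be the real Brownian field with $\E[W_z(x)W_{z'}(y)]=\min(z,z')\Gamma(x,y)$, where
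\begin{equation}\label{gamma}
\Gamma(x,y)=2\pi\int e_p(x)\overline{e_p(y)}\,\Phi_*(p)\,dp.
\end{equation}
For a fixed continuous spectrum $\Phi$ the relevant choice is $\Phi_*=\Phi(0,\cdot)$. The white-noise model is the It\^o equation
\begin{equation}\label{ito}
d\Psi_z=\Big(i\Delta-\frac{\sigma^2}2\Gamma(x,x)\Big)\Psi_z\,dz+i\sigma\Psi_z\,dW_z,\qquad\Psi_0=F.
\end{equation}
A solution is an adapted, weakly continuous process with $\|\Psi_z\|_2\le\|F\|_2$ that satisfies \eqref{ito} against test functions in $C_c^\infty(\R^2)$.

\subsection{Uniqueness}
Equation \eqref{ito} was first studied by Dawson and Papanicolaou \cite{DP}. Rough and growing covariances are discussed in \cite{FS} through moment equations. We use the following pathwise statement, which is proved in Section \ref{sec:trunc}.

\begin{proposition}\label{prop:wp}
In both regimes \eqref{ito} has a unique solution. It is adapted to the filtration of $W$, is continuous in the norm of $L^2$, and conserves that norm.
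\end{proposition}

\subsection{Main theorems}

\begin{theorem}\label{thm1}
Assume \eqref{power}, in regime (A) or (B). The following statements about the limit $\ep\to0$ are equivalent.
\begin{itemize}
\item[(i)] For every real $c\in C_c^\infty((0,\infty)\times\R^2)$, the variable $\iint V^\ep c\,dx\,dz$ converges in law to the Gaussian variable $\int\la dW_z,c_z\ra$.
\item[(ii)] For every $\sigma>0$, every $F\in L^2$, every choice of weak solutions and all $z_1,\dots,z_k\ge0$, the vector $(\Psi^\ep_{z_1},\dots,\Psi^\ep_{z_k})$ converges in law to $(\Psi_{z_1},\dots,\Psi_{z_k})$ in the norm topology of $(L^2)^k$.
\item[(iii)] For $F=e^{-|x|^2}$ and each $\sigma$ in some positive sequence tending to zero, there are weak solutions such that $\int\la\Psi^\ep_z,\theta_z\ra dz$ converges in law to $\int\la\Psi_z,\theta_z\ra dz$ for every $\theta\in C_c^\infty((0,\infty)\times\R^2)$.
\end{itemize}
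If $W^\ep$ converges in law to $W$ in $C([0,\infty);L^2_\loc)$, then the convergence in (ii) is locally uniform in $z$. That is, along any sequence $\ep\to0$ the processes can be realized on one probability space so that $\sup_{z\le T}\|\Psi^\ep_z-\Psi_z\|_2\to0$ in probability for every $T$.
\end{theorem}

The last conclusion implies convergence in law in $D([0,\infty);L^2_w)$, the space used in \cite{FS}, where $L^2_w$ carries the weak topology. The convergence assertions follow from an approximation theorem of Wong--Zakai type. In it, $W^\ep$ need not be adapted to the filtration of $W$.

\begin{theorem}\label{thm2}
Assume \eqref{power}, in regime (A) or (B). Suppose that $W^\ep$ and $W$ are defined on one probability space and that $W^\ep\to W$ in probability in $L^2_\loc([0,\infty)\times\R^2)$. Then for all $\sigma,F,T$ and all weak solutions,
\[
\sup_{0\le z\le T}\big\|\Psi^\ep_z-e^{i\sigma(W^\ep_z-W_z)}\Psi_z\big\|_2\longrightarrow0\quad\text{in probability.}
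\]
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{power}, in regime (A) or (B). The locally uniform convergence of Theorem \ref{thm1} holds in each of the following cases.
\begin{itemize}
\item[(a)] The field $\cV_\ep=\cV$ does not depend on $\ep$ and is strictly stationary in $z$, and the maximal correlation $\varrho(t)$ between its restrictions to $\{z\le0\}$ and $\{z\ge t\}$ is integrable over $t>0$. In this case $\Gamma(x,y)=\int_\R\E[V^1(t,x)V^1(0,y)]\,dt$.
\item[(b)] The fields $\cV_\ep$ are Gaussian and $\Phi_\ep(\ep^2\omega,p)\to\Phi_*(p)$ for almost every $(\omega,p)$.
\end{itemize}
\end{corollary}

Part (a) contains the theorem of \cite{FS}, with Assumptions 2 and 3 of that paper and the inner scale deleted. Part (b) covers \eqref{vk} with $\rho_\ep\to\infty$ and, in regime (B), $\eta_\ep\to0$, at any rates. A field with spectrum \eqref{vk} is mean-square analytic in $z$, so that $\varrho\equiv1$. Thus the mixing assumption of \cite{FS} excludes this example even at fixed scales.

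Several other derivations of the white-noise model are known. The closest is that of Fannjiang \cite{Fa}, who treats the Wigner distribution and lets both scales vary with $\ep$, under mixing and quasi-Gaussian assumptions and with restrictions on the rates. Garnier and S{\o}lna \cite{GS} start from the full wave equation in a mixing medium. Borcea, Garnier and S{\o}lna \cite{BGS} build on \cite{FS} to treat an infinite outer scale with a fixed inner scale. They also observe that conservation of the norm upgrades weak convergence to strong convergence. For smooth Gaussian media, Bal and Nair \cite{BN} give rates of convergence for the moments. Long-range dependence in $z$, which \eqref{power} excludes, can lead to a fractional noise instead \cite{GP}. On the side of technique, Bourgain spaces have been combined with rough paths in the pathwise theory of dispersive equations with multiplicative noise; see \cite{CLO}. Here nothing is assumed about iterated integrals of the medium.

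We do not obtain a rate of convergence. Also, the necessity of (i) uses a sequence of strengths, and we do not claim it for a single value of $\sigma$.

\section{Proof of Theorem \ref{thm2}}

We normalize $\|F\|_2=1$. We may assume $H<1/2$, because in regime (A) the bound \eqref{power} persists, with a new constant, when $H$ is decreased. Fix
\[
\delta=\frac H{20},\qquad b=\frac12-\frac\delta{10},\qquad\text{and an even integer } q\ge\frac{12}\delta.
\]
Let $\psi$ be smooth and even, with $0\le\psi\le1$, $\psi=1$ on $[-1,1]$ and $\psi=0$ outside $[-2,2]$. For $R,T\ge1$ we use the cutoffs
\[
\chi=\psi(|x|/R),\quad\tilde\chi=\psi(|x|/4R),\quad\tau=\psi(z/T),\quad\tilde\tau=\psi(z/4T).
\]
For $z<0$ we set $V^\ep=W^\ep=W=0$, and we extend all solutions by the free evolution. The letters $K,M,N,\Lambda$ denote numbers in $\{1,2,4,\dots\}$. Constants implied by $\lesssim$ may depend on $R$ and $T$, but not on $\ep$ or on these numbers. Constants written $C$ are also independent of $R$.

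\subsection{Deterministic estimates}
Let $(\omega,p)$ be dual to $(z,x)$, and write $\la p\ra=(1+|p|^2)^{1/2}$ and $m=\omega+|p|^2$. The symbol of $L$ is $-m$. We denote the inner product of $L^2(\R^3)$ by $(f,g)$ and put
\[
\|f\|_{X^{s,\beta}}=\|\la p\ra^s\la m\ra^\beta\hat f\|_2.
\]
Potentials, solutions and test functions will be measured, respectively, by
\begin{gather*}
\|U\|_*=\|U\|_{X^{1/2+10\delta,-1/2}},\qquad
\|f\|_\cX=\|f\|_{L^\infty L^2}+\|f\|_{X^{-1/2-\delta,b}},\\
\|g\|_{\cY_M}=\|g\|_{X^{1/2,b}}+\|g\|_{L^q(\R^3)}+M^{-q}\|g\|_{L^2H^q}.
\end{gather*}
We call $U$ \emph{admissible} if it is real, $U\in L^2(\R^3)$, $\|U\|_*<\infty$, and $\hat U$ is supported in $|\omega|\le2\la p\ra^{10}$.

Let $P_{\le N}$ and $Q_{\le\Lambda}$ be the Fourier multipliers $\psi(|p|/N)$ and $\psi(m/\Lambda)$. Put $P_{>N}=1-P_{\le N}$, $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$, and likewise for $Q$. If $a\in C_c^\infty(\R)$, the multiplier $a(m/\Lambda)$ acts as
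\[
f\mapsto\int\Lambda\check a(\Lambda h)\,e^{ih\Delta}f(z-h)\,dh.
\]
It is therefore bounded on $L^\infty L^2$, uniformly in $\Lambda$.

\begin{lemma}\label{lem:str}
If $\hat g$ is supported in $\{|p|\le2N,\ |m|\le2\Lambda\}$, then
$\|g\|_{L^2L^\infty}\lesssim(\Lambda\log2N)^{1/2}\|g\|_2$.
\end{lemma}

\begin{proof}
This is the usual duality argument for Strichartz estimates. We have $g=Ag$ with $A=P_{\le2N}Q_{\le2\Lambda}$. By the dispersive estimate in $\R^2$, the convolution kernel of $AA^*$ is bounded by $C\Lambda\la\Lambda z\ra^{-1}\min(N^2,|z|^{-1})$. Its $L^1L^\infty$ norm is $O(\Lambda\log2N)$. This bounds the norm of $AA^*:L^2L^1\to L^2L^\infty$, which is the square of the norm of $A:L^2\to L^2L^\infty$.
\end{proof}

The next two propositions rest on one decomposition. Let $U$ be admissible, and let $\hat g$ be supported in $|p|\le2N$. Using sharp Fourier cutoffs, let $U_K$ be the part of $U$ with $K\le\la p\ra<2K$. Split $U_K$ into the part $U_K^0$ with $|m|<16KN$ and the parts $U_{K,\Lambda}$ with $16\Lambda\le|m|<32\Lambda$, where $\Lambda\ge KN$. Only $\Lambda\lesssim K^{10}$ occur, so there are $O(\log2K)$ parts. They satisfy
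\begin{equation}\label{pieces}
\|U_K^0\|_2\lesssim K^{-10\delta}N^{1/2}\|U\|_*,\qquad
\|U_{K,\Lambda}\|_2\lesssim K^{-1/2-10\delta}\Lambda^{1/2}\|U\|_*.
\end{equation}
We have $m(\omega+\omega',p+p')=m(\omega,p)+m(\omega',p')+2p\cdot p'$, and $|2p\cdot p'|\le8KN$ on the supports in question. Hence $(Q_{\le\Lambda}f,U_{K,\Lambda}Q_{\le\Lambda}g)=0$. With $J=4\max(K,N)$ it follows that
\begin{equation}\label{split}
(f,U_Kg)=(f,U^0_Kg)+\sum_\Lambda(P_{\le J}Q_{>\Lambda}f,U_{K,\Lambda}g)+\sum_\Lambda(Q_{\le\Lambda}f,U_{K,\Lambda}Q_{>\Lambda}g).
\end{equation}
At each $z$, Bernstein's inequality applied to either factor gives
\begin{equation}\label{bern}
\|U_{K,\Lambda}\,g\|_{L^2_x}\lesssim\min(K,N)\|U_{K,\Lambda}\|_{L^2_x}\|g\|_{L^2_x},
\end{equation}
and the same holds with $Q_{>\Lambda}g$ in place of $g$.

The following a priori estimate is the main step. It requires no smallness of $U$.

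\begin{proposition}\label{prop:apriori}
Let $U$ be admissible. Suppose that $v$ is supported in $|z|\le2T$, that $\|v\|_{L^\infty L^2}\le1$, and that $Lv+Uv=G\in L^1H^{-1}$. Then
\[
\|v\|_\cX\lesssim1+\|U\|_*+\|G\|_{L^1H^{-1}}^{1/2}.
\]
\end{proposition}

\begin{proof}
Set
\[
B=\sup_{N\ge1,\ \Lambda\ge2}N^{-(1+\delta)/2}\Lambda^{1/2}\|P_{\le N}Q_\Lambda v\|_2.
\]
Fix $N$ and a dyadic $\Lambda_0\ge2$, and let $g=\Lambda_0L^{-1}(P_{\le N}Q_{\Lambda_0})^2v$. The operator $\Lambda_0L^{-1}Q_{\Lambda_0}$ has the form $a(m/\Lambda_0)$ with $a\in C_c^\infty$, so $\|g\|_{L^\infty L^2}\lesssim1$. Testing the equation against $g$ gives
\begin{equation}\label{energy}
\Lambda_0\|P_{\le N}Q_{\Lambda_0}v\|_2^2=(G,g)-(v,Ug),\qquad |(G,g)|\lesssim N\|G\|_{L^1H^{-1}}.
\end{equation}
Since $\|g\|_\infty\lesssim N$, we have $|(v,Ug)|\lesssim N\|U\|_2$. Thus $B<\infty$. We make no other use of the size of $\|U\|_2$.

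Note that $Q_{>\Lambda}g=0$ for $\Lambda\ge2\Lambda_0$. The definition of $B$ and Lemma \ref{lem:str} therefore give, for all dyadic $\Lambda$ and $J$,
\begin{gather*}
\|P_{\le J}Q_{>\Lambda}v\|_2\lesssim BJ^{(1+\delta)/2}\Lambda^{-1/2},\qquad
\|Q_{>\Lambda}g\|_2\lesssim BN^{(1+\delta)/2}\Lambda^{-1/2},\\
\|g\|_{L^2L^\infty}\lesssim BN^{1/2+\delta}.
\end{gather*}
Apply \eqref{split} with $f=v$. In every term we estimate one of $v$ and $g$ in $L^\infty L^2$, so that $B$ occurs only to the first power. By \eqref{pieces}, the first term is at most
\[
\|v\|_{L^\infty L^2}\|U^0_K\|_2\|g\|_{L^2L^\infty}\lesssim K^{-10\delta}N^{1+\delta}B\|U\|_*.
\]
By \eqref{pieces} and \eqref{bern}, each term of the two sums is bounded by a constant times
\[
K^{-1/2-10\delta}\min(K,N)\max(K,N)^{(1+\delta)/2}B\|U\|_*\le K^{-9\delta}N^{1+\delta}B\|U\|_*.
\]
Here we used $\min(K,N)\max(K,N)^{1/2}\le K^{1/2}N$. Sum over the $O(\log2K)$ values of $\Lambda$ and then over $K$. Inserting the result in \eqref{energy} and taking the supremum over $N$ and $\Lambda_0$, we obtain
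\[
B^2\lesssim\|G\|_{L^1H^{-1}}+B\|U\|_*.
\]
This bounds $B$ as required. Finally,
\[
\|v\|^2_{X^{-1/2-\delta,b}}\lesssim\|v\|_2^2+B^2\sum_{N,\Lambda}N^{-\delta}\Lambda^{2b-1}\lesssim1+B^2.\qedhere
\]
\end{proof}

The regularity just obtained makes the small scales of the potential negligible.

\begin{proposition}\label{prop:tail}
Let $U$ be admissible, with $\hat U=0$ for $\la p\ra<M$. Then for $f,g\in L^2(\R^3)$,
\[
|(f,Ug)|\lesssim M^{-\delta}\|U\|_*\|f\|_\cX\|g\|_{\cY_M}.
\]
\end{proposition}

\begin{proof}
Let the three norms equal one. We estimate $(f,U_Kg_N)$ for $K\ge M$ and $g_N=P_Ng$.

We have $\|U_K\|_2\lesssim K^5$ and $\|g_N\|_{L^2L^\infty}\lesssim N(K/N)^q$. So the terms with $N>K^{1+\delta}$ add up to $O(K^{6+\delta-q\delta})=O(K^{-1})$.

For $N\le K^{1+\delta}$ we use \eqref{split}. Lemma \ref{lem:str} and Bernstein's inequality give
\[
\|g_N\|_{L^2L^\infty}\lesssim\sum_\Lambda\min\big((\Lambda\log2N)^{1/2},N\big)\Lambda^{-b}N^{-1/2}\lesssim N^{\delta-1/2}.
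\]
Hence the first term of \eqref{split} is $O(K^{-8\delta})$. In the two sums we have $\Lambda^{1/2-b}\lesssim K^\delta$.

For the first sum let $1/r=1/2-1/q$. The Fourier support of $U_{K,\Lambda}$ has measure $O(K^{12})$, so $\|U_{K,\Lambda}\|_r\lesssim K^\delta\|U_{K,\Lambda}\|_2$ by the Hausdorff--Young and H\"older inequalities. Also $J^{1/2+\delta}\lesssim K^{1/2+2\delta}$. Each term is therefore at most
\[
\|P_{\le J}Q_{>\Lambda}f\|_2\|U_{K,\Lambda}\|_r\|g_N\|_q
\lesssim K^{1/2+2\delta}\Lambda^{-b}\cdot K^{-1/2-9\delta}\Lambda^{1/2}\lesssim K^{-6\delta}.
\]
By \eqref{bern}, each term of the second sum is bounded by a constant times
\[
N\|U_{K,\Lambda}\|_2\|Q_{>\Lambda}g_N\|_2\lesssim N^{1/2}K^{-1/2-10\delta}\Lambda^{1/2-b}\lesssim K^{-8\delta}.
\]
There are $O(\log^22K)$ pairs $(N,\Lambda)$. Summation over $K\ge M$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:mult}
Let $v$ be supported in $|z|\le2T$, let $\varphi$ be real, and let $I$ be an interval of the $z$-axis. Then, uniformly in $I$,
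\[
\|1_Ie^{i\varphi}v\|_\cX\lesssim\big(1+\|\varphi\|_{L^\infty H^4}+\|\varphi\|_{H^bH^{1/2}}\big)^2\|v\|_\cX.
\]
\end{lemma}

\begin{proof}
Put $s=-1/2-\delta$ and $D_hf(z)=f(z)-e^{ih\Delta}f(z-h)$. By Plancherel's theorem, $\|f\|^2_{X^{s,b}}$ is comparable to
\[
\|f\|^2_{L^2H^s}+\int_0^1\|D_hf\|^2_{L^2H^s}\,\frac{dh}{h^{1+2b}}.
\]
Let $a=1_Ie^{i\varphi}$ and $A=\|a\|_{L^\infty W^{2,\infty}}\lesssim(1+\|\varphi\|_{L^\infty H^4})^2$. Then
\[
D_h(av)(z)=a(z)D_hv(z)+[a(z),e^{ih\Delta}]v(z-h)+e^{ih\Delta}\big[(a(z)-a(z-h))v(z-h)\big].
\]
Multiplication by $a(z)$ has norm $O(A)$ on $H^s$. This controls the first term and $\|av\|_{L^2H^s}$. The commutator has norm $O(A)$ on $L^2$. By Duhamel's formula it has norm $O(Ah)$ from $L^2$ to $H^{-1}$. Its norm from $L^2$ to $H^{-1/2}$ is thus $O(Ah^{1/2})$. For the last term we use
\[
|a(z)-a(z-h)|\le|1_I(z)-1_I(z-h)|+|\varphi(z)-\varphi(z-h)|
\]
and the embeddings $H^{1/2}\subset L^4$ and $L^{4/3}\subset H^{-1/2}$. They bound its $L^2H^s$ norm by a constant times
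\[
\big(h^{1/2}+\|\varphi-\varphi(\cdot-h)\|_{L^2H^{1/2}}\big)\|v\|_{L^\infty L^2}.
\]
Since $b<1/2$, integration in $h$ gives the claim.
\end{proof}

\subsection{Tightness}
For $c\in L^2$ with bounded support in $z\ge0$, the spectral representation gives
\begin{equation}\label{var}
\begin{split}
\E\Big|\iint V^\ep c\,dx\,dz\Big|^2&=\iint\Big|\iint e^{i\omega z}e_k(x)c(z,x)\,dx\,dz\Big|^2\Phi_\ep(\ep^2\omega,k)\,d\omega\,dk\\
&\le2\pi\iint\Big|\int e_k(x)c(z,x)\,dx\Big|^2\Phi_+(k)\,dk\,dz.
\end{split}
\end{equation}
The same formulas hold for $\int\la dW,\bar c\ra$, with $\Phi_*$ in place of $\Phi_\ep$. Let $d(k)=1$ in regime (A) and $d(k)=\min(1,|k|)$ in regime (B). Then
\begin{equation}\label{ek}
|\widehat{\tilde\chi e_k}(p)|\lesssim d(k)\big(\la p-k\ra^{-4}+\la p\ra^{-4}\big),\qquad
\int\la k\ra\,d(k)^2\Phi_+(k)\,dk<\infty.
\end{equation}
The integral converges at infinity because $H>0$, and at zero because $H<1/2$. It follows that
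\begin{equation}\label{ek2}
\int|\widehat{\tilde\chi e_k}(p)|^2\Phi_+(k)\,dk\lesssim\la p\ra^{-3-2H}.
\end{equation}

Let $S$ be the Fourier multiplier $\psi(\omega/\la p\ra^{10})$, and define the real fields
\[
w^\ep=\tilde\tau\tilde\chi W^\ep,\qquad\phi^\ep=(1-S)w^\ep,\qquad U^\ep=\partial_zSw^\ep.
\]
Both $U^\ep$ and $\partial_z\phi^\ep$ lie in $L^2(\R^3)$ almost surely, and
\begin{equation}\label{decomp}
V^\ep=\partial_z\phi^\ep+U^\ep\quad\text{on the support of }\tau\chi.
\end{equation}
Put
\[
Z^\ep=1+\|U^\ep\|_*+\|\phi^\ep\|_{L^2H^5}+\|w^\ep\|_{H^bH^{1/2}}+\|Sw^\ep\|_{L^\infty H^{1/2}}.
\]
Define $w,\phi,U,Z$ from $W$ in the same way.

\begin{lemma}\label{lem:medium}
We have $\sup_\ep\E(Z^\ep)^2<\infty$ and $\E Z^2+\E\|\phi\|^2_{L^\infty H^4}<\infty$.
\end{lemma}

\begin{proof}
The transform $\hat w^\ep(\omega,p)$ is the integral of $V^\ep$ against
\[
\tilde\chi(x)e^{-ip\cdot x}\,1_{z>0}\int_z^\infty\tilde\tau(s)e^{-i\omega s}\,ds.
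\]
The factor depending on $z$ has $L^2$ norm $O(\la\omega\ra^{-1})$. By \eqref{var} and \eqref{ek2},
\[
\E|\hat w^\ep(\omega,p)|^2\lesssim\la\omega\ra^{-2}\la p\ra^{-3-2H},
\]
and the same holds for $w$. Since $20\delta=H$, integration in $\omega$ gives
\begin{align*}
\E\|U^\ep\|_*^2&\lesssim\int\la p\ra^{-2-H}\log(2\la p\ra)\,dp,&
\E\|\phi^\ep\|^2_{L^2H^5}&\lesssim\int\la p\ra^{-3-2H}\,dp,\\
\E\|w^\ep\|^2_{H^bH^{1/2}}&\lesssim\int\la p\ra^{-2-2H}\,dp.
\end{align*}
By Minkowski's inequality,
\[
\E\|Sw^\ep\|^2_{L^\infty H^{1/2}}\lesssim\int\la p\ra\,\E\Big(\int_{|\omega|\le2\la p\ra^{10}}|\hat w^\ep|\,d\omega\Big)^2dp\lesssim\int\la p\ra^{-2-2H}\log^2(2\la p\ra)\,dp.
\]
All these integrals converge, and the same estimates apply to $Z$.

Finally, the transverse Fourier transform of $w$ at $p$ is $\tilde\tau$ times a Brownian motion of variance $O(\la p\ra^{-3-2H})$. Its $C^{2/5}(\R)$ norm has a second moment of the same order. The operator $S$ mollifies this function at scale $\la p\ra^{-10}$, so $1-S$ has norm $O(\la p\ra^{-4})$ from $C^{2/5}$ to $L^\infty$. Hence $\E\|\phi\|^2_{L^\infty H^4}\lesssim\int\la p\ra^{-3-2H}dp$.
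\end{proof}

\begin{lemma}\label{lem:tight}
For $0<\sigma\le1$ and every weak solution, the field $v^\ep=\tau\chi e^{-i\sigma\phi^\ep}\Psi^\ep$ satisfies $\|v^\ep\|_\cX\lesssim Z^\ep$, uniformly in $\sigma$.
\end{lemma}

\begin{proof}
Use $\tau\chi e^{i\sigma\phi^\ep}\theta$, with $\theta\in C_c^\infty(\R^3)$, as a test function for $\Psi^\ep$. By \eqref{decomp} we get
\[
Lv^\ep+\sigma U^\ep v^\ep=G:=i\tau'\chi e^{-i\sigma\phi^\ep}\Psi^\ep+\tau[\Delta,\chi e^{-i\sigma\phi^\ep}]\Psi^\ep.
\]
A commutator $[\Delta,a]$ maps $L^2$ to $H^{-1}$ with norm at most $C\|a\|_{W^{2,\infty}}$. Hence $\|G\|_{L^1H^{-1}}\lesssim(1+\|\phi^\ep\|_{L^2H^4})^2$, and Proposition \ref{prop:apriori} applies.
\end{proof}

\subsection{The truncated white-noise model}\label{sec:trunc}
In the rest of this section we take $\sigma=1$, by absorbing it into the medium. Choose Schwartz functions $F_R$ with $\|F_R\|_2=1$ that converge to $F$ in $L^2$ so slowly that $\|F_R\|^2_{H^{1/2}}\le CR^{2H}$. Put
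\[
w_M=P_{\le M}w,\qquad\phi_M=P_{\le M}\phi.
\]
On $[0,4T]$, $w_M$ is a Brownian field with covariance
\[
\Gamma_M(x,y)=2\pi\int f_k(x)\overline{f_k(y)}\,\Phi_*(k)\,dk,\qquad f_k=P_{\le M}(\tilde\chi e_k).
\]
By \eqref{ek}, uniformly in $M$,
\begin{equation}\label{wiener}
\int\|\la p\ra^{1/2}\hat f_k\|_{L^1_p}^2\,\Phi_*(k)\,dk\lesssim1.
\end{equation}
Let $\zeta=\zeta^{R,M}$ solve \eqref{ito} with $w_M,\Gamma_M,F_R$ in place of $W,\Gamma,F$. In every $H^n$ this is a linear equation whose coefficients, apart from $i\Delta$, are bounded. The standard theory \cite{DZ} gives a solution that is continuous in every $H^n$, with all moments finite. By It\^o's formula,
\begin{equation}\label{gauge}
\|\zeta_z\|_2=1,\qquad\partial_z(e^{-iw_M}\zeta)=ie^{-iw_M}\Delta\zeta.
\end{equation}

\begin{lemma}\label{lem:zeta}
Uniformly in $M$ we have $\E\|\tau\zeta\|^2_{\cY_M}\lesssim1$ and
\begin{equation}\label{smooth}
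\E\int_0^T\!\!\int_{|x|\le2R}|\nabla\zeta|^2\,dx\,dz\le CR^{1+2H},\qquad
\E\int_0^T\|[\Delta,\chi]\zeta\|_2^2\,dz\le CR^{2H-1}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Sobolev bounds.} Consider the two Hilbert norms $\|\la p\ra^{1/2}\hat f\|_2$ and $\|\la p/M\ra^q\hat f\|_2$ on functions of $x$. Since $\hat f_k$ is supported in $|p|\le2M$, multiplication by $f_k$ or $\bar f_k$ has norm $O(\|\la p\ra^{1/2}\hat f_k\|_1)$ for both. We use the mild equation
\[
\zeta_{z+h}-e^{ih\Delta}\zeta_z=\int_z^{z+h}e^{i(z+h-s)\Delta}\Big(i\zeta_s\,dw_M-\frac12\Gamma_M(x,x)\zeta_s\,ds\Big).
\]
It\^o's isometry, \eqref{wiener} and Gronwall's lemma give, for $|z|\le3T$ and $0<h\le1$,
\[
\E\|\zeta_z\|^2_{H^{1/2}}+M^{-2q}\E\|\zeta_z\|^2_{H^q}\lesssim1,\qquad
\E\|\zeta_{z+h}-e^{ih\Delta}\zeta_z\|^2_{H^{1/2}}\lesssim h.
\]
Since $b<1/2$, the description of $X^{s,b}$ in the proof of Lemma \ref{lem:mult} yields $\E\|\tau\zeta\|^2_{X^{1/2,b}}\lesssim1$.

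\emph{The $L^q$ bound.} We use the closed moment equations of the white-noise model (see \cite{FS,BN}). Let
\[
\mu_z(x_1,\dots,x_q)=\E\prod_{j\le q/2}\zeta_z(x_j)\prod_{j>q/2}\overline{\zeta_z(x_j)},
\]
and put $s_j=1$ for $j\le q/2$ and $s_j=-1$ otherwise. It\^o's formula gives
\[
\partial_z\mu=i\sum_js_j\Delta_{x_j}\mu-\frac12\sum_{j,l}s_js_l\Gamma_M(x_j,x_l)\mu.
\]
By \eqref{wiener}, the potential in this equation is the Fourier transform of a measure of total variation $O(1)$. The free evolution does not change $|\hat\mu|$. The Duhamel series therefore gives $|\hat\mu_z|\le\nu*|\hat\mu_0|$ for $0\le z\le2T$, where $\nu$ is a positive measure of mass $O(1)$. As $\hat\mu_0$ is a Schwartz function, the integrals of $|\hat\mu_z|$ over the affine spaces $p_1+\dots+p_q=p$ are bounded uniformly in $p$. Thus the Fourier transform of $\mu_z(x,\dots,x)=\E|\zeta_z(x)|^q$ is $O(1)$. Evaluating it at zero gives $\E\|\zeta_z\|_q^q\lesssim1$. This completes the bound in $\cY_M$.

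\emph{Dependence on $R$.} From \eqref{gamma} we get $\E|W_1(x)-W_1(y)|^2\le C|x-y|^{1+2H}$, and hence $\Gamma(x,x)\le C\la x\ra^{1+2H}$. Also $|\nabla\tilde\chi|\le C/R$, and the kernel of $P_{\le M}$ has bounded $L^1$ norm. Therefore
\[
D(x,y):=\E|w_M(1,x)-w_M(1,y)|^2\le C\min(|x-y|,R)^{1+2H}.
\]
Write $[f]^2=\iint|f(x)-f(y)|^2|x-y|^{-3}dx\,dy$. This is a multiple of $\|f\|^2_{\dot H^{1/2}}$, so the free evolution preserves it. The noise leaves $|\zeta(x)|^2$ unchanged and gives $\zeta(x)\overline{\zeta(y)}$ the drift $-\frac12D(x,y)\zeta(x)\overline{\zeta(y)}$. Hence
\[
\frac d{dz}\E[\zeta_z]^2=\E\iint\frac{D(x,y)}{|x-y|^3}\operatorname{Re}\big(\zeta_z(x)\overline{\zeta_z(y)}\big)\,dx\,dy\le\sup_x\int\frac{D(x,y)}{|x-y|^3}\,dy\le CR^{2H}.
\]
So $\E\|\zeta_z\|^2_{H^{1/2}}\le CR^{2H}$ on $[0,T]$.

\emph{Local smoothing.} The gain of half a derivative is classical for the free equation \cite{CS}; we obtain it from the usual momentum identity. For $j=1,2$ let $a(x_j)=\arctan(x_j/R)$ and $\mathcal M(f)=\operatorname{Im}\int a\bar f\partial_jf\,dx$. Then $|\mathcal M(f)|\le C\|f\|^2_{H^{1/2}}$. For real $h$, the quantity $\mathcal M(e^{ih}f)=\mathcal M(f)+\int a|f|^2\partial_jh\,dx$ is affine in $h$. So the noise contributes only a martingale to $\mathcal M(\zeta_z)$, and
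\[
\frac d{dz}\E\mathcal M(\zeta_z)=\E\int\Big(2a'|\partial_j\zeta|^2-\frac12a'''|\zeta|^2\Big)dx.
\]
Integrate over $[0,T]$. Since $a'>0$ everywhere and $a'\ge1/(5R)$ on $|x|\le2R$, we obtain the first bound in \eqref{smooth}. The second follows from $|\nabla\chi|\le C/R$ and $|\Delta\chi|\le C/R^2$.
\end{proof}

We shall compare solutions by means of an elementary inequality. If $\|f\|_2,\|g\|_2\le1$, then
\begin{equation}\label{elem}
\|f-g\|_2^2\le2\int\chi|f-g|^2+2\int(1-\chi)(|f|^2+|g|^2)\le4\,|1-\la f,\chi g\ra|.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:wp}]
Let $u$ be either a solution of \eqref{ito} or one of the processes $\zeta^{R',M'}$. Let $W'$ be the field that drives it. Put $\gamma(x)=\E|W'_1(x)-w_M(1,x)|^2$ and $\bar\gamma=\sup_{|x|\le2R}\gamma(x)$. The process $\chi u$ is an It\^o process in $H^{-2}$, and $\zeta$ is one in $H^2$. The product rule gives
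\[
d\la u,\chi\zeta\ra=i\la u,[\Delta,\chi]\zeta\ra\,dz-\tfrac12\la\gamma u,\chi\zeta\ra\,dz+i\la u\,d(W'-w_M),\chi\zeta\ra.
\]
The last term has quadratic variation at most $\bar\gamma\,dz$. By Doob's inequality, \eqref{smooth} and \eqref{elem},
\begin{equation}\label{cauchy}
\E\sup_{0\le z\le T}\|u_z-\zeta_z\|_2^2\le C\big(|1-\la u_0,\chi F_R\ra|+R^{H-1/2}+\bar\gamma^{1/2}+\bar\gamma\big).
\end{equation}
The field $\tilde\chi W_1$ is uniformly continuous in mean square, so $\sup_x\E|P_{>M}(\tilde\chi W_1)(x)|^2\to0$ as $M\to\infty$. Choose $M_R$ for which this supremum is at most $1/R$. By \eqref{cauchy} with $R'\ge R$, the family $\zeta^{R,M_R}$ is Cauchy in $L^2(\Omega;C([0,T];L^2))$ as $R\to\infty$. Its limit is adapted to $W$, has norm one, and solves \eqref{ito}. For any solution $\Psi$, \eqref{cauchy} gives
\begin{equation}\label{approx}
\lim_{R\to\infty}\limsup_{M\to\infty}\E\sup_{0\le z\le T}\|\Psi_z-\zeta^{R,M}_z\|_2^2=0.
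\end{equation}
This implies uniqueness.
\end{proof}

\subsection{Identification of the limit}
We write $o(1)$ for a random quantity $Y$ such that, for all $t>0$,
\[
\lim_{R\to\infty}\limsup_{M\to\infty}\limsup_{\ep\to0}\mathbb P(|Y|>t)=0.
\]
By hypothesis, $\alpha_\ep:=\|w^\ep-w\|_{L^2(\R^3)}\to0$ in probability for each $R$. Define
\[
\varphi=\phi^\ep-\phi_M,\qquad\theta=\chi e^{i\varphi}\zeta.
\]
Since $\varphi=P_{>M}\phi^\ep+P_{\le M}(1-S)(w^\ep-w)$, there is a constant $C_M$ with
\begin{equation}\label{phi1}
\|\varphi\|_{L^2H^4}\lesssim M^{-1}Z^\ep+C_M\alpha_\ep.
\end{equation}
We can also write $\varphi=w^\ep-w+r$, where $r=P_{>M}(w-Sw^\ep)-SP_{\le M}(w^\ep-w)$. As $w=Sw+\phi$, Lemma \ref{lem:medium} gives
\begin{equation}\label{phi2}
\|r\|_{L^\infty L^2}\lesssim M^{-1/2}\big(Z^\ep+Z+\|\phi\|_{L^\infty H^4}\big)+C_M\alpha_\ep,\qquad\text{so }\|r\|_{L^\infty L^2}=o(1).
\end{equation}

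Now $\theta=\chi e^{i(\phi^\ep+Sw_M)}(e^{-iw_M}\zeta)$. By \eqref{gauge}, almost every path of $\theta$ is a legitimate test function in \eqref{weak}. By \eqref{decomp} and \eqref{gauge}, on $[0,T]$,
\begin{equation}\label{errors}
(L+V^\ep)\theta=e^{i\varphi}[\Delta,\chi]\zeta+[\Delta,e^{i\varphi}](\chi\zeta)+\big(P_{\le M}(U^\ep-U)\big)\theta+(P_{>M}U^\ep)\theta.
\end{equation}
The first three terms are $o(1)$ in $L^1([0,T];L^2)$. For the first this follows from \eqref{smooth}, since $H<1/2$. The norm of the second is at most a constant times
\[
\|\varphi\|_{L^2H^4}\big(1+\|\varphi\|_{L^2H^4}+\|\chi\zeta\|_{L^2([0,T];H^1)}\big),
\]
and we use \eqref{phi1} and \eqref{smooth}. The norm of the third is at most $C_M\alpha_\ep$, because $\partial_zSP_{\le M}$ has a bounded symbol with compact support.

For the fourth term we apply Proposition \ref{prop:tail} and then Lemmas \ref{lem:mult} and \ref{lem:tight}. Uniformly in $z\in[0,T]$,
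\begin{align*}
\Big|\int_0^z\la\Psi^\ep,(P_{>M}U^\ep)\theta\ra\,ds\Big|
&=\big|\big(1_{[0,z]}e^{i\phi_M}v^\ep,(P_{>M}U^\ep)\,\tau\zeta\big)\big|\\
&\lesssim M^{-\delta}(Z^\ep)^2\big(Z+\|\phi\|_{L^\infty H^4}\big)^2\|\tau\zeta\|_{\cY_M}.
\end{align*}
For fixed $R$, Lemmas \ref{lem:medium} and \ref{lem:zeta} show that every random factor is bounded in probability, uniformly in $\ep$ and $M$. So this term is $o(1)$ as well, whatever the dependence between the factors.

It follows from \eqref{weak} that
\[
\sup_{0\le z\le T}|\la\Psi^\ep_z,\theta_z\ra-\la F,\theta_0\ra|=o(1).
\]
We shall use the following fact: if real functions $h_n$ tend to zero in $L^2_\loc(\R^2)$, then $e^{ih_n}f\to f$ in $L^2$, uniformly for $f$ in a compact subset of $L^2$. Since $\varphi_0=r_0$, this fact and \eqref{phi2} give $\la F,\theta_0\ra=1+o(1)$. By \eqref{elem} and \eqref{approx},
\[
\sup_{0\le z\le T}\|\Psi^\ep_z-e^{i\varphi_z}\Psi_z\|_2=o(1).
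\]
The set $\{\Psi_z:0\le z\le T\}$ is compact in $L^2$. Hence \eqref{phi2} allows us to replace $\varphi$ by $w^\ep-w$. The latter equals $W^\ep-W$ for $|x|\le R$, and $\sup_{z\le T}\|\Psi_z\|_{L^2(|x|>R)}=o(1)$. Therefore
\[
\sup_{0\le z\le T}\|\Psi^\ep_z-e^{i(W^\ep_z-W_z)}\Psi_z\|_2=o(1).
\]
The left side depends on neither $R$ nor $M$, and Theorem \ref{thm2} follows.\qed

\section{Proof of Theorem \ref{thm1} and Corollary \ref{cor}}

\subsection{Sufficiency}
Assume (i). For $c$ supported in $|x|\le R$, the right side of \eqref{var} is $\lesssim\|c\|_2^2$. So (i) extends to all real $c\in L^2$ with bounded support in $z\ge0$. In particular $\iint W^\ep c$ converges in law to $\iint Wc$ for every such $c$. The bound on $\|w^\ep\|_{H^bH^{1/2}}$ in Lemma \ref{lem:medium} and Rellich's theorem show that $W^\ep$ is tight in $L^2_\loc([0,\infty)\times\R^2)$. Hence it converges in law to $W$ in that space.

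Along any sequence $\ep\to0$, Skorokhod's theorem realizes this convergence almost surely. We enlarge the probability space so that it carries $\Psi^\ep$, with its original conditional law given $W^\ep$. Theorem \ref{thm2} then applies. By \eqref{var},
\[
\E\|W^\ep_z-W^\ep_{z'}\|^2_{L^2(|x|\le R)}\lesssim|z-z'|,
\]
and the same holds for $W$. Comparing $W^\ep_z$ with its average over $[z,z+h]$, we see that $W^\ep_z\to W_z$ in probability in $L^2_\loc(\R^2)$ for each $z$. Thus $\Psi^\ep_z\to\Psi_z$ in probability in $L^2$, which proves (ii).

If $W^\ep$ converges in law in $C([0,\infty);L^2_\loc)$, we apply Skorokhod's theorem in that space. By compactness of $\{\Psi_z:z\le T\}$, the phase in Theorem \ref{thm2} can then be dropped uniformly in $z\le T$. This proves the last assertion of Theorem \ref{thm1}.

The variables in (iii) are uniformly bounded. If (ii) holds, their mixed moments converge by Fubini's theorem and dominated convergence. So (ii) implies (iii).

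\subsection{Necessity}
We show that the first Born approximation is valid as $\sigma\to0$, uniformly in $\ep$. Let $F$ be the normalized Gaussian and $u^0=e^{iz\Delta}F$. This function is smooth and has no zeros. We claim that for every $\theta\in C_c^\infty(\R^3)$, as $\sigma\to0$,
\begin{equation}\label{born}
\sigma^{-1}(\Psi^\ep,L\theta)+(u^0,V^\ep\theta)\longrightarrow0\quad\text{in probability, uniformly in }\ep.
\end{equation}

Choose $R$ and $T$ so that $\tau\chi=1$ on the support of $\theta$. Test the equation against $e^{i\sigma\phi^\ep}\theta$. With $v^\ep$ as in Lemma \ref{lem:tight}, this gives
\[
\big(v^\ep,\ L\theta+\sigma U^\ep\theta+i\sigma[\Delta,\phi^\ep]\theta-\sigma^2|\nabla\phi^\ep|^2\theta\big)=0.
\]
Put $\Theta^\ep=i\phi^\ep L\theta+i[\Delta,\phi^\ep]\theta$. Since $(\Psi^\ep,L\theta)=(v^\ep,e^{-i\sigma\phi^\ep}L\theta)$, Taylor's formula yields
\begin{equation}\label{born2}
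\sigma^{-1}(\Psi^\ep,L\theta)=-(v^\ep,U^\ep\theta+\Theta^\ep)+O\big(\sigma(Z^\ep)^2\big).
\end{equation}
By Lemma \ref{lem:tight} and Proposition \ref{prop:tail} with $M=1$, the right side is $O((Z^\ep)^2)$.

Consider any sequence of pairs $(\sigma,\ep)$ with $\sigma\to0$. We have just shown that $(\Psi^\ep,L\theta)\to0$ in probability for every $\theta$. The unit ball of $L^\infty L^2$ is compact and metrizable in the weak-$*$ topology. Every limit law of $\Psi^\ep$ on this ball is carried by solutions of $Lu=0$ that equal $u^0$ for $z<0$, hence by $u^0$ alone. Also $\|v^\ep-\tau\chi\Psi^\ep\|_2\lesssim\sigma Z^\ep$. Thus $v^\ep\to v^0:=\tau\chi u^0$ weakly in $L^2(\R^3)$, in probability.

By \eqref{decomp} we have $U^\ep\theta+\Theta^\ep=V^\ep\theta+L(i\phi^\ep\theta)$, and so $(u^0,V^\ep\theta)=(v^0,U^\ep\theta+\Theta^\ep)$. In view of \eqref{born2}, it remains to show that
\[
\big(v^\ep-v^0,(P_{>M}U^\ep)\theta\big)+\big(v^\ep-v^0,(P_{\le M}U^\ep)\theta+\Theta^\ep\big)
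\]
tends to zero in probability. The first term is $O(M^{-\delta}(Z^\ep)^2)$ by Proposition \ref{prop:tail}. For the second, fix $M$ and $A$. On the event $Z^\ep\le A$, the field $\phi^\ep$ is bounded in $L^2H^5\cap H^bL^2$, and $P_{\le M}U^\ep$ is bounded in $H^1(\R^3)$. By Rellich's theorem $(P_{\le M}U^\ep)\theta+\Theta^\ep$ then lies in a fixed compact subset of $L^2(\R^3)$. On this event the second term tends to zero in probability, by the weak convergence of $v^\ep$. Letting $M\to\infty$ and then $A\to\infty$ proves \eqref{born}.

For the white-noise model, \eqref{ito} gives
\[
\sigma^{-1}(\Psi,L\theta)=-\int_0^\infty\la\Psi_z\,dW_z,\theta_z\ra+O(\sigma).
\]
As above, $\Psi\to u^0$ weakly in $L^2([0,T]\times\R^2)$, in probability. The norms agree, so the convergence is strong. By It\^o's isometry,
\begin{equation}\label{born3}
\sigma^{-1}(\Psi,L\theta)\longrightarrow-\int_0^\infty\la u^0_z\,dW_z,\theta_z\ra\quad\text{in probability.}
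\end{equation}

Now assume (iii). Given $c$ as in (i), take $\theta=c/\overline{u^0}$, so that $u^0\bar\theta=c$. For each $\sigma$ in the given sequence, $-\sigma^{-1}(\Psi^\ep,L\theta)$ converges in law to $-\sigma^{-1}(\Psi,L\theta)$. As $\sigma\to0$, the first variable approaches $\iint V^\ep c$ uniformly in $\ep$, by \eqref{born}. The second approaches $\int\la dW,c\ra$, by \eqref{born3}. This proves (i).\qed

\subsection{Mixing and Gaussian media}
For Corollary \ref{cor} it suffices to show that $W^\ep$ converges in law to $W$ in $C([0,T];\mathcal H)$, where $\mathcal H=L^2(|x|\le R)$, for all $R$ and $T$.

In case (a) we use Gordin's martingale approximation \cite{Go}. Let $\cF_k$ be generated by the medium in $z\le k$, and let $X_k=\int_{k-1}^kV^1(t,\cdot)\,dt\in\mathcal H$. The norm of $\E[X_k|\cF_0]$ in $L^2(\Omega;\mathcal H)$ is $O(\varrho(k-1))$. This is summable because $\varrho$ is nonincreasing and integrable. So $Y_k=\sum_{j>k}\E[X_j|\cF_k]$ is square integrable, and the variables
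\[
D_k=X_k+Y_k-Y_{k-1}
\]
are stationary, square-integrable martingale differences. They are ergodic because $\varrho(t)\to0$.

For scalar martingale differences with these properties, the normalized partial sums converge in law, uniformly on compact intervals, to a Brownian motion with the same variance \cite[Theorem 18.3]{Bi}. This extends to finite-dimensional projections of $D_k$ by taking linear combinations. Doob's inequality controls the complementary projections, so it extends to $\mathcal H$. By stationarity and square integrability,
\[
\ep\max_{0\le k\le T/\ep^2}\Big(\|Y_k\|_{\mathcal H}+\int_k^{k+1}\|V^1(t,\cdot)\|_{\mathcal H}\,dt\Big)\longrightarrow0\quad\text{in probability.}
\]
Hence $W^\ep$ converges to a Brownian field. Its covariance is the limit of the covariance of $W^\ep_1$, which is the integral stated in (a). By the first line of \eqref{var}, the covariance of $W^\ep_1$ has the form \eqref{gamma}, with $\Phi_*(p)$ replaced by an average of $\Phi(\cdot,p)$. These averages lie between $0$ and $\Phi_+$. A weak limit of them represents the limiting covariance in the form \eqref{gamma}.

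In case (b), statement (i) follows from the first line of \eqref{var} by dominated convergence. By \eqref{var}, \eqref{ek2} and the equivalence of Gaussian moments,
\[
\E\|\tilde\chi(W^\ep_z-W^\ep_{z'})\|^4_{H^{1/2}}\lesssim|z-z'|^2.
\]
Kolmogorov's criterion and Rellich's theorem give tightness in $C([0,T];\mathcal H)$, and (i) identifies the limit.\qed

\end{document}
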